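\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
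\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Finite depth solitons and the classification conjecture for bicommutant categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques, Penneys, and Tener conjectured that the finite depth objects of a suitably hyperfinite bicommutant category are classified by unitary anchored planar algebras in its Drinfeld center. They proved this for commutants of unitary fusion categories.

We show that the conjecture is false in general: it fails for the bimodules over a certain hyperfinite factor of type $\mathrm{III}_0$. We then prove it for the category of solitons of any nontrivial completely rational conformal net $\cA$. Every unitary fusion category which contains $\Rep_{\mathrm f}(\cA)$ as a full central subcategory is realized by solitons, uniquely up to conjugation by an invertible soliton.
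\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cB$ be a bicommutant category. A dualizable object of $\cB$ has \emph{finite depth} if it generates a fusion category. Two objects $X,Y$ are \emph{conjugate} if $Y\cong UXU^{-1}$ for an invertible $U\in\cB$. A nonzero object $\Omega$ is \emph{absorbing} if $X\otimes\Omega\cong\Omega\cong\Omega\otimes X$ for all nonzero $X$.

When $\cB=\Bim(R)$ and $R$ is hyperfinite of type $\mathrm{II}$ or $\mathrm{III}_1$, Popa's classification of subfactors implies that a symmetrically self-dual finite depth object is determined up to conjugacy by its planar algebra (see \cite[\S3.2]{HP23}). Henriques, Penneys, and Tener proposed the following generalization. We follow the July 2023 arXiv version of \cite[Conj.~1.1]{HPT26}.

\begin{conj}\label{conj}
Suppose that a bicommutant category $\cB$ has an absorbing object $\Omega$ such that $\End(\Omega)$ is a hyperfinite factor of type $\mathrm{II}_\infty$ or $\mathrm{III}_1$, and that $Z(\cB)\cong\Hilb(\cV)$ with $\cV$ a unitary braided fusion category. Then there is a natural bijection
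\[
\left\{\parbox{5cm}{\centering\rm Symmetrically self-dual\\ finite depth objects of $\cB$}\right\}\Big/\text{\rm conj.}
\;\leftrightarrow\;
\left\{\parbox{5.7cm}{\centering\rm Connected finite depth unitary\\ anchored planar algebras in $\cV$}\right\}\Big/\text{\rm iso.}
\]
\end{conj}

There are two main sources of such categories: commutants $\cC'\subset\Bim(R)$ of unitary fusion categories \cite{HP17}, and categories of solitons of conformal nets \cite{Hen17}. The main theorem of \cite{HPT26} proves the conjecture for $\cC'$, with $R$ as above. Our first result shows that it does not hold in general.

\begin{thm}\label{thm:counter}
There is a hyperfinite factor $R$ of type $\mathrm{III}_0$ such that $\Bim(R)$ satisfies the hypotheses of Conjecture~\ref{conj} with $\cV=\Vect$, and contains continuum many pairwise non-conjugate symmetrically self-dual finite depth objects with the same planar algebra. In particular, there is no bijection, natural or not, between the two sets in Conjecture~\ref{conj}.
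\end{thm}

Our main result is that the conjecture is true for the second family of examples.

\begin{thm}\label{thm:main}
Let $\cA$ be a nontrivial completely rational conformal net, let $T_\cA$ be its category of solitons, and let $\cV=\Rep_{\mathrm f}(\cA)$ be its category of finite index representations.
\begin{enumerate}[label=(\arabic*)]
\item Every connected module fusion category $\cM$ over $\cV$ has a central embedding in $T_\cA$.
\item Any two central embeddings of $\cM$ are conjugate by an invertible soliton.
\item Conjecture~\ref{conj} holds for $\cB=T_\cA$.
\end{enumerate}
\end{thm}

The terms in (1) and (2) are defined in \S\ref{sec:background}. The center of $\cC'$ always comes from the Drinfeld center of a fusion category, whereas $\Rep_{\mathrm f}(\cA)$ need not be Witt trivial. For example, the $SU(2)_k$ nets give categories $T_\cA$ that are not of the form $\cC'$. For a holomorphic net, the theorem says that every unitary fusion category embeds in $T_\cA$, uniquely up to conjugation. We do not decide the $\mathrm{II}_\infty$ case of Conjecture~\ref{conj}, and we do not prove a corrected version for abstract bicommutant categories.

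The proof in \cite{HPT26} applies Popa's theorem to the fusion category $\cM\boxtimes_{Z(\cC)}\cC$, so that the conjugating bimodule automatically commutes with $\cC$. For solitons, Popa's theorem gives an automorphism of the half-line algebra $A$, but nothing makes this automorphism a soliton. We get around this in two steps. In \S\ref{sec:flip} we use the topological soliton of $\cA\otimes\cA$, due to Longo and Xu \cite{LX04}, to turn endomorphisms of $A$ that commute with $\cV$ into localized endomorphisms of $A\vt A$. In \S\ref{sec:absorb} we remove the second copy of $A$ by a localized and equivariant version of the tensor splitting theorems of Araki and Connes \cite{Ara70,Con75}. For equivariant splitting of group actions, see \cite{Ocn85,SW23}. Along the way we obtain a fully faithful tensor functor from the commutant $\cV'$ to $T_\cA$ (Corollary~\ref{cor:embed}).

\section{Background}\label{sec:background}

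Hilbert spaces and preduals are separable, except for those of ultrapowers and of algebras built from them. Tensor functors, natural isomorphisms, and half-braidings are unitary.

\subsection{Anchored planar algebras and module fusion categories}

Let $\cV$ be a unitary braided fusion category.

\begin{defn}
A \emph{connected module fusion category} over $\cV$ is a unitary fusion category $\cM$ with a braided tensor functor $\cV\to Z(\cM)$ whose underlying functor $\Phi:\cV\to\cM$ is fully faithful. We write $c_{v,m}:\Phi(v)\otimes m\to m\otimes\Phi(v)$ for the half-braidings. A \emph{pointing} is a symmetrically self-dual object which generates $\cM$ together with $\Phi(\cV)$.
\end{defn}

The only fact about anchored planar algebras that we need is the following.

\begin{thm}[{\cite{HPT23}, \cite[Thm.~A]{HPT24}}]\label{thm:APA}
Isomorphism classes of connected finite depth unitary anchored planar algebras in $\cV$ are in bijection with equivalence classes of pointed connected module fusion categories over $\cV$.
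\end{thm}

Two symmetric self-dualities of one object differ by a unitary equal to its own transpose. A square root of this unitary, taken by functional calculus, is an isomorphism between them. So it makes no difference whether conjugacies are required to preserve self-dualities.

\subsection{Endomorphisms of type III factors}

For a type III factor $M$, let $\End(M)$ be the strict tensor category of unital normal endomorphisms, with $\Hom(\rho,\sigma)=\{t\in M: t\rho(x)=\sigma(x)t \text{ for all } x\}$. It is equivalent to the category of nonzero $M$-$M$-bimodules. A finite index endomorphism $\rho$ has a conjugate $\bar\rho$, a dimension $d(\rho)$, and a faithful standard left inverse $\phi_\rho$. If $\rho=\bigoplus\rho_i$ via isometries $t_i$, then
\begin{equation}\label{eq:leftinv}
\begin{gathered}
\phi_\rho(\rho(a)x\rho(b))=a\phi_\rho(x)b,\qquad \phi_{\sigma\rho}=\phi_\rho\phi_\sigma,\\
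d(\rho)\phi_\rho(x)=\textstyle\sum_i d(\rho_i)\phi_{\rho_i}(t_i^*xt_i).
\end{gathered}
\end{equation}
For $\psi\in M_*$ we write $(a\psi b)(x)=\psi(bxa)$. For a state $\psi$, we put $\|x\|_\psi=\psi(x^*x)^{1/2}$ and $\|x\|^\sharp_\psi=\psi(x^*x+xx^*)^{1/2}$. We use the uniqueness of the hyperfinite $\mathrm{III}_1$ factor \cite{Haa87} and the following two results.

\begin{thm}[{\cite{Pop95,HY00}, \cite[Thm.~2.2]{Izu17}, \cite{Tom21}}]\label{thm:Popa}
Let $M$ be the hyperfinite $\mathrm{III}_1$ factor. Every unitary fusion category has a fully faithful tensor functor to $\End(M)$. For any two such functors $\alpha,\beta$, there is an automorphism $\theta$ of $M$ such that $\theta\alpha\theta^{-1}\cong\beta$ as tensor functors.
\end{thm}

\begin{thm}[{\cite{CS78,HS90}}]\label{thm:CS}
If $\psi_1,\psi_2$ are faithful normal states on a $\sigma$-finite $\mathrm{III}_1$ factor, then $\inf_u\|u\psi_1u^*-\psi_2\|=0$, where $u$ runs over the unitaries.
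\end{thm}

\subsection{Solitons}

Fix a nontrivial conformal net $\cA$ on $S^1=\bbR\cup\{\infty\}$, with vacuum Hilbert space $H_0$. We take nets to be irreducible, diffeomorphism covariant, and of positive energy \cite{LX04}. We assume that $\cA$ is \emph{completely rational}: it is split and strongly additive, and the two-interval inclusion has finite index $\mu_\cA$. Then $\Rep_{\mathrm f}(\cA)$ is modular, and $\mu_\cA=\sum_v d(v)^2$, summed over its simple objects \cite{KLM01}. For $s>0$, put
\[
A=\cA(0,\infty),\qquad B_s=\cA(0,s),\qquad A_s=\cA(s,\infty),
\]
and let $\varphi$ be the vacuum state on $A$. The following facts are standard \cite{GF93,KLM01}.
\begin{enumerate}[label=(N\arabic*)]
\item The algebras of intervals are hyperfinite $\mathrm{III}_1$ factors.
\item $B_s$ and $A_s$ are each other's relative commutants in $A$, and they generate $A$.
\item The algebras $\cA(1/r,r)$, $r>1$, generate $A$.
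\item The modular group of $\varphi$ consists of the dilations $\delta_r$, $r>0$. They satisfy $\delta_r(B_s)=B_{rs}$ and $\delta_r(A_s)=A_{rs}$.
\end{enumerate}

A \emph{soliton} is a Hilbert space with compatible normal actions of the algebras of all half-lines in $\bbR$. By \cite[Thm.~A]{Hen17}, solitons form a bicommutant category $T_\cA$, which is a full tensor subcategory of $\Bim(A)$, and $Z(T_\cA)\cong\Rep(\cA)=\Hilb(\Rep_{\mathrm f}(\cA))$. (See \cite[\S4]{BDH15} for the passage to the coordinate-free nets used there.) It has an absorbing object \cite{Hen16}, obtained by mapping $\bbR$ onto a proper subinterval, whose endomorphism algebra is the algebra of the complementary interval. Thus $T_\cA$ satisfies the hypotheses of Conjecture~\ref{conj}.

Let $\cT_s\subset\End(A)$ be the full tensor subcategory of endomorphisms that are the identity on $B_s$, and let $\cT=\bigcup_{s>0}\cT_s$. By (N2), objects of $\cT_s$ preserve $A_s$, and morphisms of $\cT_s$ lie in $A_s$.

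\begin{lem}
Each of $\cT_s$ and $\cT$ is equivalent to the tensor category of nonzero solitons.
\end{lem}
\begin{proof}
We name the two half circles so that fusion corresponds to composition; the orientation of $\bbR$ plays no role in this paper. It remains to identify the objects. A nonzero soliton is isomorphic to $H_0$ as a module over the type III factor $\cA(-\infty,s)$. By Haag duality, $A$ then acts through an element of $\cT_s$.

Conversely, let $\rho\in\cT_s$ and $r>0$. Choose a unitary $u\in A$ implementing a diffeomorphism that takes $s$ to $r$. Then $\Ad(\rho(u)u^*)$ agrees with $\rho$ on $B_r$ and is the identity on $\cA(-\infty,0)$. This defines the action of $\cA(-\infty,r)$. Next choose a unitary $u\in\cA(-r-1,s)$ implementing a diffeomorphism that takes $-r$ to $0$. Then $\Ad(u^*)\circ\rho\circ\Ad(u)$ is a normal action of $\cA(-r,\infty)$ which is the identity on $\cA(-r,s)$ and equals $\rho$ on $A_s$. These actions are compatible by strong additivity.
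\end{proof}

From now on we work with $\cT$. Its invertible objects are the automorphisms of $A$ that are the identity on some $B_s$. Let $\cV\subset\cT$ be the full subcategory corresponding to $\Rep_{\mathrm f}(\cA)$. We say that $v\in\cV$ is \emph{localized in} an open interval $I\subset(0,\infty)$ if it is the restriction of a DHR endomorphism localized in a compact subinterval of $I$. Every object of $\cV$ is isomorphic to one localized in $I$.

If $v_0$ is localized in $(0,s)$ and $\rho\in\cT_s$, then $v_0\rho=\rho v_0$ by (N2). For any $v\in\cV$, choose a unitary $w\in\Hom(v,v_0)$ with such a $v_0$, and set
\begin{equation}\label{eq:eps}
\varepsilon_{v,\rho}=\rho(w^*)w\in\Hom(v\rho,\rho v).
\end{equation}
This is independent of the choices, because morphisms between objects localized in $(0,s)$ lie in $B_s$. It is the usual half-braiding of $v$. Since $Z(T_\cA)\to T_\cA$ is fully faithful, $v$ has no other.

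The \emph{commutant} $\cV'$ is the tensor category of pairs $(\gamma,e)$, where $\gamma\in\End(A)$ and the unitaries $e_v\in\Hom(v\gamma,\gamma v)$ are natural in $v\in\cV$ and satisfy $e_{vv'}=e_v\,v(e_{v'})$. Its morphisms are the $t\in\Hom(\gamma,\gamma')$ with $te_v=e'_v\,v(t)$. The product of $(\gamma,e)$ and $(\gamma',e')$ is $\gamma\gamma'$ with half-braiding $\gamma(e'_v)e_v$. We regard $\cT$ as a full tensor subcategory of $\cV'$ via $\rho\mapsto(\rho,\varepsilon_{-,\rho})$.

\begin{defn}
Let $\cM$ be a connected module fusion category over $\cV$. A \emph{central embedding} of $\cM$ in $\cV'$, or in $\cT$, is a fully faithful tensor functor $\alpha$, together with a monoidal isomorphism between $\alpha\Phi$ and the inclusion of $\cV$, under which $\alpha(c_{v,m})$ becomes the half-braiding $v\,\alpha(m)\to\alpha(m)\,v$.
\end{defn}

\section{A counterexample}

The hypothesis of Conjecture~\ref{conj} on $\Bim(R)$ only concerns $R\vt R^{\op}$. This factor can be of type $\mathrm{III}_1$ even when $R$ has a large flow of weights.

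\begin{construction}\label{con:Gauss}
Let $\mathfrak m$ be a symmetric non-atomic probability measure on $\bbR$ which is singular to its convolution powers $\mathfrak m^{*n}$, $n\geq2$. Such measures exist by \cite[\S5.2 and Thm.~5.3.2]{Rud62}. Let $F$ be the Gaussian flow with spectral measure $\mathfrak m$, acting on a probability space $Y$ \cite{CFS82}. It is weakly mixing. We have $L^2(Y)=\bigoplus_{n\ge0}\mathrm{Sym}^n H$, where $H=L^2(\bbR,\mathfrak m)$ and $F_t$ acts on $H$ as multiplication by $e^{itx}$.

For a symmetric Borel set $D\subset\bbR$, multiplication by $1-2\chi_D$ preserves the real structure $f(x)\mapsto\overline{f(-x)}$ of $H$. It therefore induces a measure preserving involution $S_D$ of $Y$ commuting with $F$.
\end{construction}

\begin{lem}\label{lem:Gauss}
If $gS_Dg^{-1}=S_{D'}$ for a nonsingular automorphism $g$ of $Y$ commuting with $F$, then $D=D'$ up to an $\mathfrak m$-null set.
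\end{lem}
\begin{proof}
By ergodicity, $g$ preserves the measure. The spectral type of $F$ on $\mathrm{Sym}^nH$ is $\mathfrak m^{*n}$. So $H$ is the largest subspace on which the spectral type is absolutely continuous with respect to $\mathfrak m$, and $g$ preserves $H$. The commutant of $F$ on $H$ is the abelian algebra $L^\infty(\bbR,\mathfrak m)$. Hence $g$ commutes with $S_D$ on $H$, and $\chi_D=\chi_{D'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\theta$ be a trace scaling flow on the hyperfinite $\mathrm{II}_\infty$ factor $C$, and put
\[
R=(C\vt L^\infty(Y))\rtimes_{\theta\otimes F}\bbR .
\]
This is a continuous decomposition \cite[Ch.~XII]{Tak03}. So $R$ is an injective, hence hyperfinite, factor with flow of weights $F$, and it is of type $\mathrm{III}_0$.

Apply \cite{HP17} to the trivial fusion category. It shows that $\Bim(R)=\Vect'$ is a bicommutant category with center $\Vect''=\Hilb$. All nonzero left $R$-modules are isomorphic, as are all nonzero right modules. So the coarse bimodule $\Omega=L^2R\otimes L^2R$ is absorbing, and $\End(\Omega)=R^{\op}\vt R$.

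The factor $R^{\op}$ also has flow of weights $F$. By \cite[Cor.~II.6.8]{CT77}, the flow of weights of $R^{\op}\vt R$ lives on the algebra of functions on $Y\times Y$ invariant under $F_t\times F_{-t}$. This algebra is $\bbC$, because $F$ is weakly mixing. Thus $\End(\Omega)$ is the hyperfinite $\mathrm{III}_1$ factor, and the hypotheses of the conjecture hold.

The automorphism $\id\otimes S_D$ preserves the trace and commutes with $\theta\otimes F$. It extends to an automorphism $\gamma_D$ of $R$ with $\gamma_D^2=\id$ and with Connes--Takesaki module $S_D$. If $\mathfrak m(D)>0$, then $\gamma_D$ is outer. It is then a symmetrically self-dual object generating $\Vect(\mathbb Z/2)$ with trivial associator, so its planar algebra does not depend on $D$.

Invertible bimodules are given by automorphisms, and the module is a homomorphism which is trivial on inner automorphisms \cite{CT77}. If $\gamma_D$ and $\gamma_{D'}$ are conjugate in $\Bim(R)$, then $S_D$ and $S_{D'}$ are conjugate in the centralizer of $F$. Lemma~\ref{lem:Gauss} gives $D=D'$ up to a null set. There are continuum many classes of such sets.

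Finally, there are only countably many unitary fusion categories up to equivalence \cite{ENO05,Reu23}. By Theorem~\ref{thm:APA}, the right hand side of Conjecture~\ref{conj} is countable.
\end{proof}

\section{The flip soliton}\label{sec:flip}

We return to the net $\cA$. Put $P=A\vt A$ and $\varphi_2=\varphi\otimes\varphi$, and abbreviate $M^{(2)}=M\vt M$ for a subalgebra $M\subset A$.

\subsection{Construction}

The following is the degree two soliton of \cite{LX04}, written as an endomorphism.

\begin{lem}\label{lem:tau}
There is a $\tau\in\End(P)$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\tau$ is the identity on $B_1^{(2)}$, and $\tau(x\otimes y)=y\otimes x$ for $x,y\in A_2$;
\item $d(\tau)^2=\mu_\cA$;
\item $\tau(A\otimes1)'\cap P=\tau(1\otimes A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q:S^1\to S^1$ be the connected double cover. A non-dense interval $I$ has two lifts with disjoint closures. Once these are ordered, diffeomorphism covariance and the split property give a normal representation $\pi_I$ of $\cA(I)\vt\cA(I)$ on $H_0$, with range $\cA(q^{-1}I)$. For $I\subset\bbR$, we order the lifts by a fixed ordering of the two sheets over $\bbR$. For $L=S^1\setminus[1,2]$, we use the ordering that agrees with this one over $(-\infty,1)$. It is then the opposite ordering over $(2,\infty)$.

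The algebra $\cA(L)\vt\cA(L)$ is a type III factor. So we can identify the representation space with $H_0\otimes H_0$ in such a way that $\pi_L$ is the identity. Then $\pi_{(-\infty,1)}$ is the identity and $\pi_{(2,\infty)}$ is the flip. By Haag duality, $P$ is the commutant of the range of $\pi_{(-\infty,0)}$. Hence $\tau:=\pi_{(0,\infty)}$ takes values in $P$, and (1) holds.

The inclusion $\tau(P)\subset P$ is the two-interval inclusion of $q^{-1}(0,\infty)$, which gives (2). The left side of (3) is the commutant of the algebras of three consecutive arcs of $S^1\setminus q^{-1}\{0,\infty\}$. By strong additivity and Haag duality, this is the algebra of the fourth arc.
\end{proof}

By (1) and (N2), $\tau$ preserves $A_1^{(2)}$ and $B_2^{(2)}$. Let $\rho\in\cT_2$, and let $v^-$ be localized in $(0,1)$. Then
\begin{equation}\label{eq:comm}
(\rho\otimes\id)\tau=\tau(\id\otimes\rho),\qquad (v^-\otimes\id)\tau=\tau(v^-\otimes\id).
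\end{equation}
Indeed, the first identity holds on $B_2^{(2)}$ and on $A_2^{(2)}$, and the second on $B_1^{(2)}$ and on $A_1^{(2)}$.

A \emph{transporter} is a unitary $w\in\Hom(v^+,v^-)$, where $v^+$ is localized in $(2,3)$ and $v^-$ in $(0,1)$. It lies in $B_3$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:transp}
w\otimes1\in\Hom\big(\tau(\id\otimes v^+),\,\tau(v^-\otimes\id)\big).
\end{equation}
The next lemma is the description of the two-interval inclusion from \cite{KLM01}, in our notation.

\begin{lem}\label{lem:gen}
We have $\bar\tau\tau\cong\bigoplus_{v\in\Irr(\cV)}\bar v\otimes v$. The factor $P$ is generated by $\tau(P)$ and the elements $w\otimes 1$, where $w$ is a transporter.
\end{lem}
\begin{proof}
For each simple $v$, choose a transporter $w:v^+\to v^-$, a conjugate $\bar v^-$ localized in $(0,1)$, and an isometry $r\in\Hom(\id,v^-\bar v^-)\subset B_1$. By \eqref{eq:transp}, $y_v=(w^*\otimes1)\tau(r\otimes1)$ is an isometry in $\Hom(\tau,\tau(\bar v^-\otimes v^+))$. By Frobenius reciprocity, $\bar v\otimes v$ is a summand of $\bar\tau\tau$. These summands are simple and inequivalent, and their dimensions add up to $\mu_\cA=d(\bar\tau\tau)$. This proves the first claim, and shows that $y_v$ spans its intertwiner space.

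The conjugate equations give $P=\tau(P)y$, where $y\in\Hom(\id,\tau\bar\tau)$ is a standard isometry. Since $y\in\Hom(\tau,\tau\bar\tau\tau)$, decomposing $\bar\tau\tau$ shows that $y\in\sum_v\tau(P)y_v$.
\end{proof}

\subsection{Localizing the commutant}

We now extend $\id\otimes\gamma$, for $\gamma\in\cV'$, from $\tau(P)$ to $P$. The method is $\alpha$-induction with respect to a half-braiding \cite{LR95,Izu00,BEK01}.

\begin{prop}\label{prop:J}
There is a fully faithful strict tensor functor $J:\cV'\to\End(P)$, given on morphisms by $J(t)=\tau(1\otimes t)$, with the following properties.
\begin{enumerate}[label=(J\arabic*)]
\item $J\gamma\circ\tau=\tau\circ(\id\otimes\gamma)$. In particular, $J\gamma$ is the identity on $B_1\otimes1$.
\item $J\gamma(w\otimes1)=(w\otimes1)\,\tau(1\otimes e_{v^+}^*)$ for every transporter $w:v^+\to v^-$.
\item On $\cT_2$, we have $J\rho=\rho\otimes\id$ and $J(t)=t\otimes1$.
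\end{enumerate}
\end{prop}
\begin{proof}
Let $\cD\subset\End(P)$ be the full tensor subcategory of finite direct sums of endomorphisms $v\otimes v'$ with $v,v'\in\cV$. It contains $\Lambda=\bar\tau\tau$. Given $(\gamma,e)\in\cV'$, put $\nu=\id\otimes\gamma$. The formula $f_{v\otimes v'}=1\otimes e_{v'}$ extends by naturality to a half-braiding $f_\lambda\in\Hom(\lambda\nu,\nu\lambda)$, $\lambda\in\cD$.

Consider the normal homomorphism $\Psi(x)=f_\Lambda^*\,\nu(\bar\tau(x))\,f_\Lambda$. For $x\in P$ we have $\Psi(\tau(x))=\bar\tau(\tau\nu(x))$. Now let $y\in\Hom(\tau\lambda,\tau\lambda')$ with $\lambda,\lambda'\in\cD$. Then $\bar\tau(y)\in\Hom(\Lambda\lambda,\Lambda\lambda')$. Naturality of $f$ and the identity $f_{\Lambda\lambda}=f_\Lambda\Lambda(f_\lambda)$ give
\[
\Psi(y)=\bar\tau\big(\tau(f_{\lambda'})\,y\,\tau(f_\lambda^*)\big).
\]
By Lemma~\ref{lem:gen}, such $y$ generate $P$ together with $\tau(P)$. Hence $\Psi(P)\subset\bar\tau(P)$, and we define $J\gamma=\bar\tau^{-1}\Psi$. It is determined by (J1) and the formula
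\begin{equation}\label{eq:Jy}
J\gamma(y)=\tau(f_{\lambda'})\,y\,\tau(f_\lambda^*).
\end{equation}
Applied to \eqref{eq:transp}, this formula is (J2).

Applying \eqref{eq:Jy} twice gives $J\gamma(J\gamma'(y))=\tau(\nu(f'_{\lambda'})f_{\lambda'})\,y\,\tau(\nu(f'_\lambda)f_\lambda)^*$. So $J\gamma\circ J\gamma'=J(\gamma\gamma')$.

Let $z\in\Hom(J\gamma,J\gamma')$. By (J1), $z$ commutes with $\tau(A\otimes1)$. So $z=\tau(1\otimes t)$ for some $t\in A$, by Lemma~\ref{lem:tau}(3). An element of this form intertwines $J\gamma$ and $J\gamma'$ on $\tau(P)$ if and only if $t\in\Hom(\gamma,\gamma')$. For $y=w\otimes1$, (J2) and \eqref{eq:transp} give
\[
z\,J\gamma(y)=y\,\tau\big(1\otimes v^+(t)e_{v^+}^*\big),\qquad J\gamma'(y)\,z=y\,\tau\big(1\otimes (e'_{v^+})^*t\big).
\]
These agree for all transporters if and only if $t$ commutes with the half-braidings. So $J$ is a fully faithful functor. By (J1), it respects tensor products of morphisms.

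For (J3), morphisms $t$ of $\cT_2$ lie in $A_2$, so $J(t)=t\otimes1$. If $\rho\in\cT_3$, then $\rho$ fixes all transporters, and $\varepsilon_{v^+,\rho}=1$. By \eqref{eq:comm}, $\rho\otimes\id$ satisfies (J1) and (J2), so it equals $J\rho$. Any object of $\cT_2$ is isomorphic to an object of $\cT_3$ by a unitary in $A_2$, and the general case follows.
\end{proof}

\section{Absorbing the hyperfinite \texorpdfstring{$\mathrm{III}_1$}{III1} factor}\label{sec:absorb}

In this section we show that any fusion category of solitons acts trivially on a tensor factor of $A$ located near the point $\infty$.

\subsection{Central sequences at infinity}

Let $A^\omega$ be the Ocneanu ultrapower of $A$ \cite{Ocn85,AH14}. It is the quotient, by the bounded sequences tending strongly$^*$ to $0$ along $\omega$, of their normalizer in $\ell^\infty(A)$. We use the following facts.
\begin{itemize}
\item The modular group of $\varphi^\omega$ is computed termwise \cite[Thm.~4.1]{AH14}.
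\item A bounded sequence with $\|[x_k,\varphi]\|\to0$ along $\omega$ lies in the normalizer \cite[\S4]{AH14}.
\item Finite index endomorphisms and their left inverses act termwise on $A^\omega$ \cite[\S2.3]{Tom21}.
\item For $x,y\in A^\omega$ and $\psi\in A_*$, we have \cite[Lem.~2.1]{Tom21}
\begin{equation}\label{eq:norm}
\|x\psi^\omega-\psi^\omega y\|=\lim_{k\to\omega}\|x_k\psi-\psi y_k\|.
\end{equation}
\end{itemize}

Let $\cL_s\subset A^\omega$ be the set of elements with a representing sequence in $A_s$. It is a $\mathrm C^*$-algebra. Its unit ball consists of the $x=(x_k)^\omega$ for which the $\|\cdot\|^\sharp_\varphi$-distance from $x_k$ to the unit ball of $A_s$ tends to $0$. This ball is strongly$^*$ closed, so $\cL_s$ is a von Neumann algebra. Writing unitaries as exponentials shows that unitaries of $\cL_s$ lift to sequences of unitaries in $A_s$. Put
\[
\cQ=\bigcap_{s>0}\cL_s .
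\]
By a diagonal argument, $\cQ$ consists of the elements with a representing sequence $x_k\in A_{m_k}$, where $m_k\to\infty$ along $\omega$. It commutes with $A$ by (N3), and it is invariant under the modular group by (N4). For $x\in\cQ$, the weak limit of the $x_k$ is central in $A$, hence scalar. Therefore
\begin{equation}\label{eq:indep}
\psi^\omega(ax)=\psi(a)\varphi^\omega(x)\qquad(\psi\in A_*,\ a\in A,\ x\in\cQ).
\end{equation}

For any sequence $r_k\to\infty$, the formula $\iota(x)=(\delta_{r_k}(x))^\omega$ defines a state preserving embedding $A\to A^\omega$ which intertwines the modular groups. It maps each $A_s$ into $\cQ$, hence it maps $A$ into $\cQ$. By \eqref{eq:indep}, $x\otimes y\mapsto x\iota(y)$ extends to a normal embedding $\pi:P\to A^\omega$ with $\varphi^\omega\pi=\varphi_2$. Its range is invariant under the modular group, so there is a $\varphi^\omega$-preserving conditional expectation onto it. Thus
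\begin{equation}\label{eq:pi}
\|[\pi(U),\varphi^\omega]\|=\|[U,\varphi_2]\|\quad(U\in P),\qquad\qquad \pi(A_s\vt A)\subset\cL_s .
\end{equation}

The next lemma is a localized form of the approximate innerness of the flip \cite{Con76} and of finite index endomorphisms \cite{MT09}. The point is that $s'$ does not depend on $a$.

\begin{lem}\label{lem:flip}
For all $s,\epsilon>0$ there are $s'>s$ and unitaries $U_n\in A_s^{(2)}$ such that $\|[U_n,\varphi_2]\|<\epsilon$ and $U_n(a\otimes1)U_n^*\to1\otimes a$ strongly for every $a\in A_{s'}$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:CS}, there is a unitary $u\in P$ with $\|u(\varphi_2\circ\phi_\tau)u^*-\varphi_2\|<\epsilon$. By (N3) and Kaplansky density, we may take $u\in\cA(1/r,r)^{(2)}$ for some $r\geq2$. Let $\nu$ be the conjugate of $\Ad(u)\circ\tau$ by the automorphism $\delta_{rs}\otimes\delta_{rs}$, and put $s'=r^2s$. Then $\nu$ is the identity on $B_s^{(2)}$ and the flip on $A_{s'}^{(2)}$, and the state $\psi=\varphi_2\circ\phi_\nu$ satisfies $\|\psi-\varphi_2\|<\epsilon$. By Takesaki's theorem on conditional expectations, $\sigma^\psi_t\nu=\nu\sigma^{\varphi_2}_t$.

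Fix $n\geq s$. As before, there are $\eta\in(0,s]$ and a unitary $V\in A_\eta^{(2)}$ with $\|V\varphi_2V^*-\psi\|<1/n$. For $b\in B_\eta^{(2)}$ we have $Vb=bV=\nu(b)V$. Put $V_t=[D\psi:D\varphi_2]_t\,\sigma_t^{\varphi_2}(V)$. Then
\[
V_t\varphi_2V_t^*=(V\varphi_2V^*)\circ\sigma^\psi_{-t},\qquad
V_t\,\sigma_t^{\varphi_2}(b)=\nu(\sigma_t^{\varphi_2}(b))\,V_t\quad(b\in B_\eta^{(2)}).
\]
By (N4), a suitable choice of $t$ gives a unitary $U_n=V_t$ with
\[
\|U_n\varphi_2U_n^*-\psi\|<1/n,\qquad U_nbU_n^*=\nu(b)\quad(b\in B_n^{(2)}).
\]
It commutes with $B_s^{(2)}$, so $U_n\in A_s^{(2)}$. For large $n$ we have $\|[U_n,\varphi_2]\|<\epsilon$, and we discard the other terms. For $x\in P$ and $b\in\bigcup_mB_m^{(2)}$,
\[
\limsup_n\|U_nxU_n^*-\nu(x)\|_\psi\leq\lim_n\|U_n(x-b)U_n^*\|_\psi+\|\nu(x-b)\|_\psi=2\|x-b\|_{\varphi_2}.
\]
So $U_nxU_n^*\to\nu(x)$ strongly. Take $x=a\otimes1$.
\end{proof}

\begin{prop}\label{prop:Q}
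The algebra $\cQ$ is a factor of type $\mathrm{III}_1$.
\end{prop}
\begin{proof}
Let $z$ be central in $\cQ$, represented by $z_k\in A_{m_k}$ with $m_k\to\infty$ along $\omega$. Let $s'_j$ be given by Lemma~\ref{lem:flip} for $s=j$ and $\epsilon=1/j$. Choose integers $j_k\to\infty$ along $\omega$ such that $s'_{j_k}\le m_k$ for all $k$ in a set belonging to $\omega$. For each such $k$, the lemma gives a unitary $U\in A_{j_k}^{(2)}$ with
\[
\|[U,\varphi_2]\|<1/j_k,\qquad \big|\varphi_2\big((z_k^*\otimes1)U(z_k\otimes1)U^*\big)-|\varphi(z_k)|^2\big|<1/k .
\]
By \eqref{eq:pi}, $\pi(U)$ lifts to a sequence of unitaries in $A_{j_k}$. By \eqref{eq:norm} and \eqref{eq:pi}, some term $u_k$ of this sequence satisfies
\[
\|[u_k,\varphi]\|<1/j_k,\qquad \big|\varphi(z_k^*u_kz_ku_k^*)-|\varphi(z_k)|^2\big|<1/k .
\]
Then $u=(u_k)^\omega$ is a unitary in $\cQ$, so it commutes with $z$. It follows that $\varphi^\omega(z^*z)=|\varphi^\omega(z)|^2$, and $z$ is a scalar.

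It remains to show that the Connes spectrum of the modular group of $\cQ$ is $\bbR$. Let $p=(p_k)^\omega$ be a nonzero projection in the centralizer of $\cQ$. Let $(x_i)$ be strongly$^*$ dense in the unit ball of $A$. Since $\iota(A)$ commutes with each $p_k\in A$, we can choose $r'_k\geq k$ such that $\|[p_k,\delta_{r'_k}(x_i)]\|^\sharp_\varphi<1/k$ for $i\leq k$. The corresponding embedding $\iota':A\to\cQ$ commutes with $p$. So $x\mapsto p\iota'(x)$ is a normal embedding of the factor $A$ in $p\cQ p$ which intertwines the modular groups. The Arveson spectrum on $p\cQ p$ therefore contains that of $\sigma^\varphi$, which is $\bbR$.
\end{proof}

\subsection{Invariant sequences}

Let $\cF\subset\cT$ be a full fusion subcategory, closed under isomorphism.

\begin{prop}\label{prop:N}
There is a von Neumann subalgebra $\cN\subset\cQ$ which is fixed pointwise by every $\rho\in\cF$, is the range of a $\varphi^\omega$-preserving conditional expectation on $A^\omega$, and is a finite direct sum of $\mathrm{III}_1$ factors.
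\end{prop}
\begin{proof}
Since $\cQ$ commutes with $A$, the restriction of $\phi_\rho$ to $\cQ$ depends only on the isomorphism class of $\rho$. For each $s$ we may take $\rho\in\cT_s$. Then $\phi_\rho$ is $B_s$-bimodular, so it preserves $A_s$. Hence $\phi_\rho(\cQ)\subset\cQ$. By \eqref{eq:indep}, $\phi_\rho$ preserves $\varphi^\omega$ on $\cQ$. Define $E:\cQ\to\cQ$ by
\[
E=\frac1{\dim\cF}\sum_{\sigma\in\Irr(\cF)}d(\sigma)^2\phi_\sigma,\qquad \dim\cF=\sum_{\sigma\in\Irr(\cF)}d(\sigma)^2 .
\]
By \eqref{eq:leftinv}, on $\cQ$ we have $d(\sigma)d(\rho)\phi_\rho\phi_\sigma=\sum_\eta N_{\sigma\rho}^\eta d(\eta)\phi_\eta$. Since $\sum_\sigma d(\sigma)N_{\sigma\rho}^\eta=d(\rho)d(\eta)$, it follows that $\phi_\rho E=E$, and so $E^2=E$. The map $E$ is unital and completely positive, and preserves a faithful normal state. So it is a conditional expectation onto a von Neumann subalgebra $\cN$. We compose it with the $\varphi^\omega$-preserving expectation $A^\omega\to\cQ$, which exists by modular invariance.

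For $x\in\cN$, the map $\phi_\rho$ fixes $x$ and $x^*x$. Hence
\[
\phi_\rho\big((x-\rho(x))^*(x-\rho(x))\big)=\phi_\rho(x^*x)-\phi_\rho(x^*)x-x^*\phi_\rho(x)+x^*x=0 ,
\]
and $\rho(x)=x$.

The map $E-(\dim\cF)^{-1}\id$ is completely positive and commutes with the modular group. So the extension $\widetilde E:\widetilde\cQ\to\widetilde\cN$ to the continuous cores satisfies $\widetilde E(x)\geq(\dim\cF)^{-1}x$ for $x\geq0$. By Proposition~\ref{prop:Q}, $\widetilde\cQ$ is a factor. Let $z_1,\dots,z_n$ be nonzero orthogonal central projections of $\widetilde\cN$. Choose nonzero partial isometries $v_i\in z_i\widetilde\cQ$ with a common initial projection. Then $x=\sum_{i,j}v_iv_j^*$ is positive of norm $n$, while $\widetilde E(x)=\sum_i\widetilde E(v_iv_i^*)\leq1$. So $n\leq\dim\cF$, and $Z(\widetilde\cN)$ is finite dimensional. The dual action of $\bbR$ on it is therefore trivial, and $Z(\widetilde\cN)=Z(\cN)$. This says that $\cN$ is a finite direct sum of $\mathrm{III}_1$ factors.
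\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{thm:split}
For every $s>0$ there is a factorization $A=N\vt R$, with $R\subset A_s$ hyperfinite of type $\mathrm{III}_1$, such that every object of $\cF$ is isomorphic to an endomorphism which is the identity on $B_s\vee R$.
\end{thm}
\begin{proof}
Let $\chi$ be the state on $M_3(\bbC)$ with diagonal density $(h_1,h_2,h_3)$, where $\log(h_2/h_1)$ and $\log(h_3/h_1)$ are rationally independent. Then $\bigotimes_{\mathbb N}(M_3(\bbC),\chi)$ is the hyperfinite $\mathrm{III}_1$ factor \cite{AW68}. For a unital system $e=(e_{ij})$ of $3\times3$ matrix units in $A$, let $E_e(x)=\sum_{i,j}h_je_{ij}xe_{ji}$. This is the conditional expectation onto the relative commutant of $e$ that restricts to $\chi$. For $\psi\in A_*$, we have $\psi\circ E_e-\psi=\sum_{i,j}(h_je_{ji}\psi-h_i\psi e_{ji})e_{ij}$, so
\begin{equation}\label{eq:Ee}
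\|\psi\circ E_e-\psi\|\leq\sum_{i,j}\|h_ie_{ij}\psi-h_j\psi e_{ij}\|.
\end{equation}
Fix $a_l\in A$ such that the $\psi_l=a_l\varphi$ are dense in $A_*$. Let $\rho$ run over representatives in $\cT_s$ of the simple objects of $\cF$.

\smallskip
\emph{Step 1.} We construct commuting copies $K_n\subset A_s$ of $M_3(\bbC)$, with associated expectations $E_n$, and unitaries $w_{\rho,n}\in A_s$, starting from $w_{\rho,0}=1$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\rho_n:=\Ad(w_{\rho,n})\circ\rho$ is the identity on $K_1,\dots,K_n$;
\item $\|w_{\rho,n}-w_{\rho,n-1}\|_\varphi^\sharp<2^{-n}$;
\item $\|\psi_l\circ E_n-\psi_l\|<2^{-n}$ for $l\leq n$.
\end{enumerate}
Suppose this has been done up to $n$. Each summand of $\cN$ is isomorphic to its tensor product with $M_3(\bbC)$, so it has a faithful normal state of the form $\psi\otimes\chi$. Apply Theorem~\ref{thm:CS} in each summand. For any $\epsilon>0$, we get unital matrix units $e_{ij}\in\cN$ with $\|h_ie_{ij}\varphi^\omega-h_j\varphi^\omega e_{ij}\|<\epsilon$ on $\cN$. The same estimate holds on $A^\omega$, because of the expectation onto $\cN$. The $e_{ij}$ commute with $a_l$, so
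\begin{equation}\label{eq:eig}
\|h_ie_{ij}\psi_l^\omega-h_j\psi_l^\omega e_{ij}\|\leq\|a_l\|\epsilon .
\end{equation}
Fix $\epsilon$ so that $9\|a_l\|\epsilon<2^{-n-1}$ for $l\leq n+1$.

Let $M=(K_1\vee\dots\vee K_n)'\cap A_s$. This is a type III factor, and each $\rho_n$ preserves it. The $e_{ij}$ lie in $\cL_s$ and commute with $K_1,\dots,K_n$. Averaging over the unitary groups of these algebras gives representing sequences in $M$. By the standard lifting lemmas \cite[\S1.1]{Con75}, \cite[\S7.1]{Ocn85}, applied in $M$, we may take these to be unital systems of matrix units $e^k_{ij}\in M$.

Since $\rho_n$ fixes $\cN$, the matrix units $f^k_{ij}=\rho_n(e^k_{ij})\in M$ represent the same elements. By \cite[Lem.~1.1.4]{Con75}, there are partial isometries $v_k\in M$ from $f^k_{11}$ to $e^k_{11}$ with $v_k-e^k_{11}\to0$ strongly$^*$ along $\omega$. The unitaries $u_{\rho,k}=\sum_ie^k_{i1}v_kf^k_{1i}\in M$ conjugate $f^k$ to $e^k$, and tend to $1$ strongly$^*$ along $\omega$.

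Let $K_{n+1}$ be the span of the $e^k_{ij}$, and let $w_{\rho,n+1}=u_{\rho,k}w_{\rho,n}$. Then (a) holds. By \eqref{eq:norm}, \eqref{eq:Ee}, and \eqref{eq:eig}, conditions (b) and (c) hold for all $k$ in a set belonging to $\omega$.

\smallskip
\emph{Step 2.} Put $R=\bigvee_nK_n$ and $N=R'\cap A$. We follow the argument of \cite{Ara70,Con75}. The $E_n$ commute. By (c), the products $E_nE_{n+1}\cdots E_m$ converge, pointwise in norm on $A_*$, to a normal conditional expectation $F_n$ onto
\[
\Big(\bigvee_{m\geq n}K_m\Big)'\cap A=K_1\vee\dots\vee K_{n-1}\vee N .
\]
Also by (c), $\psi\circ F_n\to\psi$ for all $\psi\in A_*$. So $N$ and $R$ generate $A$. The normal state $\varphi\circ F_1$ restricts to the product state $\varphi|_N\otimes\chi\otimes\chi\otimes\cdots$. Its GNS representation is faithful, since $A$ is a factor. Hence $A=N\vt R$, with $R\cong\bigotimes_{\mathbb N}(M_3(\bbC),\chi)$.

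By (b), $w_{\rho,n}$ converges strongly$^*$ to a unitary $w_\rho\in A_s$. By (a), $\Ad(w_\rho)\circ\rho$ is the identity on $B_s\vee R$. This handles the simple objects. Finally, write $R\cong R\vt R$ and move the first copy into $N$. Then $N\cap A_s$ contains a type III factor, and we form direct sums using isometries from it.
\end{proof}

\begin{cor}\label{cor:Xi}
Let $\alpha:\cM\to\cT$ be a fully faithful tensor functor from a unitary fusion category, and let $s>0$. There are a tensor functor $\alpha'\cong\alpha$ with values in $\cT_s$ and an isomorphism $\Xi:P\to A$ such that
\[
\Xi(b\otimes1)=b\quad(b\in B_s),\qquad\qquad \Xi\circ(\alpha'\otimes\id)\circ\Xi^{-1}=\alpha'\ \text{ as tensor functors.}
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:split} to the essential image of $\alpha$, and choose $\alpha'\cong\alpha$ so that each $\alpha'(m)$ is the identity on $B_s\vee R$. Then $\alpha'(m)=\alpha'(m)|_N\otimes\id_R$. The images of morphisms and the tensorators of $\alpha'$ commute with $R$, so they lie in $N$. Also $B_s\subset N$. Take $\Xi=\id_N\otimes\xi$, where $\xi:R\vt A\to R$ is any isomorphism.
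\end{proof}

\section{Classification of finite depth objects in \texorpdfstring{$T_\cA$}{TA}}

We now prove Theorem~\ref{thm:main}. The applications of Theorem~\ref{thm:Popa} below follow \cite[\S4]{HPT26}. They produce objects of $\cV'$, which \S\ref{sec:flip} and \S\ref{sec:absorb} turn into solitons.

\subsection{From finite depth objects to anchored planar algebras}\label{sec:forward}

Let $X\in\cT$ be a symmetrically self-dual finite depth object, and let $\cM_X$ be the full subcategory generated by $X$ and $\cV$. Objects of $\cV$ commute with all solitons. So every simple object of $\cM_X$ is a summand of some $v\rho$, with $v\in\Irr(\cV)$ and $\rho$ simple in the category generated by $X$. Thus $\cM_X$ is fusion. With the half-braidings \eqref{eq:eps}, $(\cM_X,X)$ is a pointed connected module fusion category over $\cV$, and its inclusion in $\cT$ is a central embedding. Theorem~\ref{thm:APA} gives an anchored planar algebra $\mathcal P_X$.

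If $\theta\in\cT$ is invertible, then the unitaries $\varepsilon_{v,\theta}\in\Hom(v,\theta v\theta^{-1})$ make conjugation by $\theta$ an equivalence of module tensor categories $\cM_X\to\cM_{\theta X\theta^{-1}}$. So the isomorphism class of $\mathcal P_X$ depends only on the conjugacy class of $X$.

\subsection{From anchored planar algebras to finite depth objects}

\begin{cor}\label{cor:embed}
There is a fully faithful tensor functor $\cJ:\cV'\to\cT$, with a monoidal isomorphism between $\cJ|_\cV$ and the inclusion, under which $\cJ(e_v)$ becomes $\varepsilon_{v,\cJ\gamma}$ for all $(\gamma,e)\in\cV'$ and $v\in\cV$.
\end{cor}
\begin{proof}
Corollary~\ref{cor:Xi} for the trivial fusion category gives an isomorphism $\Xi:P\to A$ with $\Xi(b\otimes1)=b$ for $b\in B_3$. Taking relative commutants gives $\Xi(A_3\vt A)=A_3$. Put $\cJ\gamma=\Xi\circ J\gamma\circ\Xi^{-1}$ and $\cJ(t)=\Xi(J(t))$. By Proposition~\ref{prop:J}, this is a fully faithful tensor functor with values in $\cT_1$.

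Let $v$ be localized in $(2,3)$. By (J3), $\cJ v$ agrees with $v$ on $B_3$ and is the identity on $A_3$. So $\cJ v=v$. Morphisms between such objects lie in $\cA(2,3)$, and $\cJ$ fixes them. These objects form a tensor subcategory equivalent to $\cV$, which gives the monoidal isomorphism.

Let $w:v\to v^-$ be a transporter. By (J2), $\tau(1\otimes e_v)=J\gamma(w^*\otimes1)\,(w\otimes1)$. Applying $\Xi$, and using $w\in B_3$ and \eqref{eq:eps}, we get $\cJ(e_v)=\cJ\gamma(w^*)\,w=\varepsilon_{v,\cJ\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:Popa}, there is a fully faithful tensor functor $\gamma:\cM\to\End(A)$. Both $\gamma\Phi$ and the inclusion are fully faithful tensor functors $\cV\to\End(A)$. By Theorem~\ref{thm:Popa} again, after conjugating $\gamma$ by an automorphism we may fix a monoidal isomorphism between them. Equip $\gamma(m)$ with the half-braiding
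\[
v\,\gamma(m)\cong\gamma(\Phi(v)\otimes m)\xrightarrow{\ \gamma(c_{v,m})\ }\gamma(m\otimes\Phi(v))\cong\gamma(m)\,v .
\]
As $c$ is natural and multiplicative in both variables, this lifts $\gamma$ to a fully faithful tensor functor $\cM\to\cV'$. As $\cV\to Z(\cM)$ is braided, the isomorphisms $\gamma\Phi(v)\cong v$ are morphisms of $\cV'$. So the lift is a central embedding in $\cV'$. By Corollary~\ref{cor:embed}, $\cJ\circ\gamma$ is a central embedding in $\cT$.
\end{proof}

\subsection{Uniqueness of \texorpdfstring{$\cM\to T_\cA$}{M to TA}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\alpha,\beta:\cM\to\cT$ be central embeddings. By Corollary~\ref{cor:Xi} with $s=2$ and (J3), after replacing them by isomorphic functors we have isomorphisms $\Xi_\alpha,\Xi_\beta:P\to A$, both sending $b\otimes1$ to $b$ for $b\in B_2$, such that
\begin{equation}\label{eq:fixed}
\Xi_\alpha\circ J\alpha\circ\Xi_\alpha^{-1}=\alpha,\qquad\qquad\Xi_\beta\circ J\beta\circ\Xi_\beta^{-1}=\beta .
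\end{equation}
Since $\cT$ is full in $\End(A)$, Theorem~\ref{thm:Popa} gives an automorphism $\gamma$ of $A$ and unitaries $u_m\in\Hom(\gamma\,\alpha(m),\beta(m)\,\gamma)$ which are natural and monoidal in $m$. Define a half-braiding on $\gamma$ by
\[
e_v:\ v\,\gamma\cong\beta(\Phi v)\,\gamma\xrightarrow{\ u_{\Phi v}^*\ }\gamma\,\alpha(\Phi v)\cong\gamma\,v .
\]
Then $(\gamma,e)$ is an invertible object of $\cV'$.

We claim that each $u_m$ is a morphism of $\cV'$. Suppress the tensorators and the identifications of $\alpha(\Phi v)$ and $\beta(\Phi v)$ with $v$. Monoidality of $u$ reads $u_{\Phi v\otimes m}=v(u_m)\,e_v^*$ and $u_{m\otimes\Phi v}=\beta(m)(e_v^*)\,u_m$. Since $\alpha$ and $\beta$ are central, naturality with respect to $c_{v,m}$ reads
\[
\varepsilon_{v,\beta(m)}\,v(u_m)\,e_v^*=\beta(m)(e_v^*)\,u_m\,\gamma(\varepsilon_{v,\alpha(m)}).
\]
Equivalently, $\big(\beta(m)(e_v)\,\varepsilon_{v,\beta(m)}\big)\,v(u_m)=u_m\,\big(\gamma(\varepsilon_{v,\alpha(m)})\,e_v\big)$, which is the claim.

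Thus $\gamma\alpha\gamma^{-1}\cong\beta$ as tensor functors into $\cV'$. Put
\[
\theta=\Xi_\beta\circ J(\gamma,e)\circ\Xi_\alpha^{-1}.
\]
This is an automorphism of $A$, and it is the identity on $B_1$ by (J1). So it is an invertible soliton. By \eqref{eq:fixed},
\[
\theta\alpha\theta^{-1}=\Xi_\beta\circ J(\gamma\alpha\gamma^{-1})\circ\Xi_\beta^{-1}\cong\Xi_\beta\circ J\beta\circ\Xi_\beta^{-1}=\beta
\]
as tensor functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We show that the map $X\mapsto\mathcal P_X$ of \S\ref{sec:forward} is a bijection. By Theorem~\ref{thm:APA}, a connected finite depth unitary anchored planar algebra corresponds to a pointed connected module fusion category $(\cM,m)$. Let $\alpha$ be a central embedding of $\cM$, and put $X=\alpha(m)$. Then $\alpha$ is an equivalence $(\cM,m)\to(\cM_X,X)$. So the map is surjective.

If $\mathcal P_X\cong\mathcal P_Y$, there is an equivalence of module tensor categories $G:\cM_X\to\cM_Y$ with $G(X)\cong Y$. Both $G$ and the inclusion are central embeddings of $\cM_X$ in $\cT$. By part (2), there is an invertible soliton $\theta$ with $\theta X\theta^{-1}\cong G(X)\cong Y$. So the map is injective.
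\end{proof}

\end{document}
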